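\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\ab{\mathfrak a}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\La{\Lambda}
\def\pa{\partial}
\def\ov{\overline}

\title{Solvable Jordan Algebras without a Finite Basis of Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an arbitrary field of characteristic $p>2$, we construct an infinite independent system of identities for Jordan algebras solvable of index $3$, and a Jordan superalgebra of dimension $8p+7$ whose Grassmann envelope has no finite basis of identities. For every odd $p$, this gives a negative answer to A.~M.~Slinko's question whether varieties of solvable Jordan algebras are finitely based. A counterexample was previously known for $p=3$.
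\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic different from $2$. A commutative algebra $J$ over $F$ is a {\em Jordan algebra} if it satisfies
\[
(x^2y)x=x^2(yx).
\]
Put $J^{(1)}=J^2$ and $J^{(k+1)}=(J^{(k)})^2$. The least $k$ with $J^{(k)}=0$, when it exists, is the {\em solvability index} of $J$. We denote by $R_x$ the multiplication by $x$ and write these operators on the right. General facts on Jordan algebras and their identities can be found in \cite{ZSSS}.

A variety of algebras is {\em finitely based} if finitely many identities define it. A system of identities is {\em independent} in a variety if none of them follows from the others together with the identities of the variety.

\smallskip

Let $G=G_0\oplus G_1$ be the unital Grassmann algebra on $g_1,g_2,\dots$. The {\em Grassmann envelope} of a superalgebra $S=S_0\oplus S_1$ is the subalgebra $G(S)=G_0\otimes S_0+G_1\otimes S_1$ of $G\otimes S$, and $S$ is a {\em Jordan superalgebra} when $G(S)$ is a Jordan algebra. Many examples are {\em Kantor doubles} \cite{Kan,KM}. Given a unital associative supercommutative superalgebra $B$ with a super-skew-symmetric bracket $\langle\,,\rangle$, its double is the space $B\oplus\ov B$, where $\ov B$ is a copy of $B$ of opposite parity, with the product
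\[
a\bullet b=ab,\quad a\bullet\bar b=\ov{ab},\quad \bar a\bullet b=(-1)^{|b|}\ov{ab},\quad \bar a\bullet\bar b=(-1)^{|b|}\langle a,b\rangle .
\]
Our starting point is the following construction of O.~Folleco Solarte and I.~Shestakov.

\smallskip

{\bf Theorem (\cite[Theorem 6.1]{FS}).} {\em Let $P$ be a unital Poisson superalgebra and $E$ an even linear operator on $P$ such that
\begin{align*}
E(xy)&=E(x)y+xE(y)-xyE(1),\\
E(\{x,y\})&=\{E(x),y\}+\{x,E(y)\}+\{x,y\}E(1).
\end{align*}
Let $A$ be a unital commutative associative algebra with a derivation $D$. Then the Kantor double of $P\otimes A$ with the bracket
\begin{equation}\label{FS}
\langle x\otimes a,y\otimes b\rangle=\{x,y\}\otimes ab+E(x)y\otimes aD(b)-(-1)^{|x||y|}E(y)x\otimes D(a)b
\end{equation}
is a Jordan superalgebra.}

\smallskip

In \cite{FS} this is applied to $A=F[t]$, with $t$ an eigenvector of $D$. The part of degree one in $t$ is then a deformation $V(\alpha)$ of the regular bimodule over the Kantor superalgebra $Kan(n)$, on which $R_{\bar1}^2$ acts as a scalar $\alpha$. In the double of a Poisson bracket this operator is zero.

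\smallskip

The finite basis problem, or Specht problem, is surveyed in \cite{Dr2}. For Jordan algebras there are positive results on finite rings \cite{Med2} and on finitely generated PI-algebras of characteristic zero \cite{VZ}. In the Dniester Notebook \cite[Problem 1.129]{Dn}, A.~M.~Slinko asked whether every variety of solvable alternative or Jordan algebras is finitely based.

For alternative algebras the answer is positive in characteristic different from $2$ and $3$ (U.~Umirbaev \cite{Um}), and negative in characteristics $2$ and $3$ (Yu.~Medvedev \cite{Med3}, S.~Pchelintsev \cite{Pch}). For Jordan algebras it is positive when the solvability index is $2$ (Medvedev \cite{Med1}). In characteristic $3$, A.~Badeev \cite{Bad} found a counterexample among commutative alternative algebras, which are Jordan. Such algebras are associative in every other characteristic. We know of no earlier example of a variety of Jordan algebras of characteristic $p>3$, solvable or not, that is not finitely based.

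Varieties of Lie algebras without a finite basis were found by M.~Vaughan-Lee \cite{VL} in characteristic $2$ and by V.~Drensky \cite{Dr1} in every positive characteristic. There is also a known way from Lie algebras to Jordan algebras. Shestakov's Jordan double of a Lie superalgebra (see \cite{PS}) is solvable of index at most $3$, and A.~Popov \cite{Pop} used such algebras to study, in characteristic zero, the variety $\V$ of Jordan algebras with the identities
\begin{equation}\label{V}
(x^2y)x=0,\qquad ((x_1x_2)(x_3x_4))(x_5x_6)=0 .
\end{equation}
In that setting it is enough to consider multilinear identities. The Lie counterexamples, however, depend on variables that occur $p$ times.

\smallskip

In this paper we answer Slinko's question for Jordan algebras over every field of characteristic $p>2$. We prove that the identities $f_n=0$, $n\ge1$, where
\begin{equation}\label{fn}
f_n=z^2R_{x_1}R_{x_2}\cdots R_{x_{2n}}\,(R_{v_1}R_{z^2w_1})\cdots(R_{v_{p-1}}R_{z^2w_{p-1}}),
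\end{equation}
are independent in $\V$. The algebras of $\V$ have solvability index at most $3$, and by Medvedev's theorem this bound cannot be lowered. We also find a finite dimensional Jordan superalgebra whose Grassmann envelope has no finite basis of identities. In characteristic zero we do not settle the question. We show only that a positive answer there would solve the Specht problem for Lie algebras, which is open \cite{Dr2}.

Our algebras lie in Grassmann envelopes of Kantor doubles for the bracket (\ref{FS}), with $D(t)=t$. On the part of degree $j$ in $t$ the parameter $R_{\bar1}^2$ equals $j$. Since it is nonzero for $j=1$, the long product in (\ref{fn}) survives. Since it vanishes for $j=p$, the ideal generated by the values of $f_n$ is small. The auxiliary Lie algebras, and the idea of using a $p$-th power, are modelled on Drensky's example. To carry that power over to Jordan algebras, we adjoin an odd variable $\eta$ and its derivation $\pa$, and we use the square $z^2$ in place of the repeated variable.

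\section{Some Properties of the Product}

Let $\La$ be the Grassmann algebra generated by $G$ and one more odd element $\eta$. Let $\pa$ be the odd derivation of $\La$ with $\pa(\eta)=1$ and $\pa(G)=0$. The subscripts $0,1$ refer to parity, while $G_{(k)}$ and $\La_{(k)}$ denote the spans of the monomials of length $k$.

Fix a Lie algebra $\g=\ab\oplus\n$, where $\ab$ is an abelian subalgebra and $\n$ is an ideal, and a linear form $\chi$ on $\g$ that vanishes on $\n$. Put
\[
C=G\pa\oplus(G\otimes\ab),\qquad N=\La\otimes\n,\qquad H=C\oplus N .
\]
The space $H$ acts faithfully on $\La\otimes U(\g)$ by derivations and left multiplications. It is a Lie superalgebra under the supercommutator, with
\[
[\lambda x,\mu y]=\lambda\mu[x,y],\qquad[\kappa\pa,\lambda x]=\kappa\pa(\lambda)x,\qquad[G\pa,G\pa]=0
\]
for $\lambda,\mu\in\La$, $\kappa\in G$ and $x,y\in\g$. Since $H$ consists of operators, $[[y,y],y]=0$ for odd $y\in H$, in characteristic $3$ as well. Note that
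\[
[C,C]=0,\qquad[H,H]\subseteq N,\qquad[\gamma a,b]=\gamma[a,b]\quad(\gamma\in G,\ a,b\in H).
\]
We extend $\chi$ to a $G$-linear map $H\to G$ that vanishes on $G\pa+N$.

Now let
\[
J=J(\g)=N_0\oplus\ov{H_1},
\]
where $\ov{H_1}$ is a copy of $H_1$. For $z=a+\bar y\in J$ write $z^\flat=a$, $z^\sharp=y$ and $\chi(z)=\chi(y)\in G_1$. Define a commutative product on $J$ by
\begin{equation}\label{prod}
(zx)^\flat=[z^\sharp,x^\sharp],\qquad(zx)^\sharp=\chi(x)z^\flat+\chi(z)x^\flat .
\end{equation}
In Section 6 we check that $J$ is a Jordan algebra and relate it to the bracket (\ref{FS}). The subspace $J_+=N_0\oplus\ov{N_1}$ contains $J^2$, and $\chi(J_+)=0$.

\begin{lem}\label{basic}
For $u,u'\in J_+$ and $x,y\in J$ we have
\begin{enumerate}
\item $(uR_xR_y)^\flat=-\chi(x)[y^\sharp,u^\flat]$,
\item $(ux)(u'y)=\chi(x)\chi(y)[u^\flat,u'^\flat]$,
\item $(uu')J_+=0$.
\end{enumerate}
\end{lem}

\begin{proof}
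Since $\chi(u)=0$, formula (\ref{prod}) gives $(ux)^\sharp=\chi(x)u^\flat$. The element $u^\flat$ is even, so
\[
(uR_xR_y)^\flat=[\chi(x)u^\flat,y^\sharp]=-\chi(x)[y^\sharp,u^\flat],
\]
which is item 1. For the same reason a product of two elements of $J_+$ has no barred part. Therefore
\[
(ux)(u'y)=[\chi(x)u^\flat,\chi(y)u'^\flat]=\chi(x)\chi(y)[u^\flat,u'^\flat],
\]
which is item 2. Finally, $uu'\in N_0$, and $N_0J_+=0$ by (\ref{prod}).
\end{proof}

From now on $F$ has characteristic $p>2$, unless we say otherwise. Let $A$ be one of the algebras
\[
T=F[t]/(t^{p+1}),\qquad T'=F[t,s]/(t^p,s^2).
\]
It is graded by total degree, $A=A_{(0)}\oplus\dots\oplus A_{(p)}$. Let $A_+$ be its part of positive degree and $D$ the derivation that multiplies $A_{(j)}$ by $j$.

Take the Lie algebra $Fq+Fe$ with $[q,e]=e$, tensor it with $A$, and adjoin an element $h$ acting as $1\otimes D$. The result contains the subalgebra
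\[
\g_A=\ab\oplus\n_A,\qquad\ab=Fh+Fe,\qquad\n_A=q\otimes A_{(1)}+e\otimes A_+ ,
\]
where $e$ stands for $e\otimes1$. Put $\chi(h)=1$, $\chi(e)=0$ and $J[A]=J(\g_A)$.

The grading of $A$ induces gradings of $H$ and $J[A]$, which we call the {\em weight}. The part of $H$ of weight zero is $C$, and there are no weights greater than $p$. The odd elements of $C$ have the form
\[
\gamma h+\mu e+\kappa\pa,\qquad\gamma,\mu\in G_1,\quad\kappa\in G_0 .
\]
We write the elements of $N$ as $Xq+Ye$ with $X\in\La\otimes A_{(1)}$ and $Y\in\La\otimes A_+$. Thus $[Xq,Ye]=XYe$, $[e,Xq]=-Xe$, and $h$ acts on the part of weight $j$ as the scalar $j$.

\section{The Square of an Element}

Fix $z,x_1,\dots,x_{2n}\in J[A]$. Denote by $y$ the component of weight zero of $z^\sharp$, and by $y_k$ that of $x_{2k}^\sharp$. For $0\le k\le n$, let $a_k$ be the component of weight one of $(z^2R_{x_1}\cdots R_{x_{2k}})^\flat$.

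\begin{lem}\label{killed}
We have $a_k=-\chi(x_{2k-1})[y_k,a_{k-1}]$ for $k\ge1$, and $[y,a_k]=0$ for $k\ge0$.
\end{lem}

\begin{proof}
The first formula is the component of weight one in item 1 of Lemma \ref{basic}.

Let $b$ be the component of weight one of $z^\sharp$. Since $(z^2)^\flat=[z^\sharp,z^\sharp]$, we have $a_0=2[y,b]$, and so
\[
[y,a_0]=2[y,[y,b]]=[[y,y],b]=0 .
\]
As $[y,y_k]=0$, the operator $\operatorname{ad}y$ anticommutes with $\operatorname{ad}y_k$. It also anticommutes with multiplication by $\chi(x_{2k-1})$. Hence $[y,a_{k-1}]=0$ implies $[y,a_k]=0$.
\end{proof}

This lets us remove $\pa$ from the elements $y_k$. Let $\kappa$ and $\kappa_k$ be the coefficients of $\pa$ in $y$ and $y_k$, and suppose that $\kappa$ is invertible in $G_0$. Define $\gamma_k,\mu_k\in G_1$ and $c_k,d_k\in G_0$ by
\begin{equation}\label{cd}
y_k-\kappa_k\kappa^{-1}y=\gamma_kh+\mu_ke,\qquad c_k=-\chi(x_{2k-1})\gamma_k,\qquad d_k=\chi(x_{2k-1})\mu_k .
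\end{equation}
Write $a_0=Xq+Ye$ with $X,Y\in\La_0\otimes A_{(1)}$.

\begin{lem}\label{chain}
If $\kappa$ is invertible, then $a_n=c\,a_0+d\,Xe$, where
\[
c=c_1\cdots c_n,\qquad d=\sum_{k=1}^n d_k\prod_{l\ne k}c_l .
\]
\end{lem}

\begin{proof}
By Lemma \ref{killed}, and because $h$ acts identically in weight one,
\[
a_k=-\chi(x_{2k-1})[\gamma_kh+\mu_ke,\,a_{k-1}]=c_ka_{k-1}-d_k[e,a_{k-1}].
\]
Since $[e,a_0]=-Xe$ and $[e,Xe]=0$, the formula follows by induction on $n$.
\end{proof}

\section{Values of the Polynomials $f_n$}

We keep the notation of Section 3 and take further elements $v_i,w_i\in J[A]$, $1\le i\le p-1$. Put
\[
\Pi=\chi(v_1)\chi(w_1)\cdots\chi(v_{p-1})\chi(w_{p-1})\in G_0 .
\]

\begin{lem}\label{value}
If $\kappa$ is invertible, then $f_n=\Pi\,d\,X^pe$.
\end{lem}

\begin{proof}
Let $u=z^2$ and $u'=z^2R_{x_1}\cdots R_{x_{2n}}$. Applying item 2 of Lemma \ref{basic} $p-1$ times, we get
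\[
f_n=\Pi\,[\dots[[u'^\flat,u^\flat],u^\flat],\dots,u^\flat],
\]
with $p-1$ occurrences of $u^\flat$. Each of the $p$ entries of this commutator is a sum of components of positive weight, and weights greater than $p$ do not occur. So we may replace $u'^\flat$ by $a_n$ and $u^\flat$ by $a_0$.

By Lemma \ref{chain}, $[a_n,a_0]=d[Xe,a_0]$. Moreover, $[X^je,a_0]=-X^{j+1}e$ for all $j\ge1$. The commutator therefore equals $(-1)^{p-1}dX^pe=dX^pe$.
\end{proof}

Consider in $J[T]$ the subspace
\[
U=\ov{G_{(1)}h+G_{(1)}e+F\pa}\ \oplus\ J[T]_+ .
\]
It contains $J[T]^2$, so it is a subalgebra. Put $e_p=t^pe$.

\begin{thm}\label{values}
For every $n\ge1$ the following statements hold.
\begin{enumerate}
\item $f_n=0$ is an identity of $J[T']$.
\item All values of $f_n$ on $U$ lie in $G_{(2n+2p-2)}e_p$.
\item $f_n$ has a nonzero value on $U$.
\end{enumerate}
\end{thm}

\begin{proof}
All the algebras and subspaces in items 1 and 2 are obtained from the prime field by extension of scalars. To prove these items we may therefore assume that $F$ is infinite.

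Replace $z$ by $z+\tau\bar\pa$ with $\tau\in F$. The value of $f_n$ is a polynomial in $\tau$, and $\kappa+\tau$ is invertible for all $\tau$ but one. A polynomial that takes values in a given subspace for infinitely many $\tau$ does so for all $\tau$. Hence we may assume that $\kappa$ is invertible and use Lemma \ref{value}.

If $A=T'$, then $X=\lambda t+\lambda's$ with $\lambda,\lambda'\in\La_0$. The ring $\La_0\otimes A$ is commutative of characteristic $p$, so $X^p=\lambda^pt^p+\lambda'^ps^p=0$. This proves item 1.

If $A=T$, then $X=\lambda t$ with $\lambda\in\La_0$. Every nonconstant monomial of $\La_0$ has square zero, so $\lambda^p\in F$ and $X^pe\in Fe_p$. When all the arguments lie in $U$, we have $\kappa,\kappa_k\in F$, and the elements $\gamma_k,\mu_k,\chi(x_k),\chi(v_i),\chi(w_i)$ lie in $G_{(1)}$. Therefore $d\in G_{(2n)}$ and $\Pi\in G_{(2p-2)}$, which proves item 2.

For item 3, take
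\begin{gather*}
z=\ov{\pa+\eta tq},\qquad x_2=\ov{g_2e},\qquad x_k=\ov{g_kh}\quad(k\ne2),\\
v_i=\ov{g_{2n+2i-1}h},\qquad w_i=\ov{g_{2n+2i}h}.
\end{gather*}
Then $y=\pa$, $a_0=2tq$ and $X=2t$. By (\ref{cd}), $c_1=0$ and $d_1=g_1g_2$, while $c_k=-g_{2k-1}g_{2k}$ and $d_k=0$ for $k\ge2$. Thus
\[
f_n=(-1)^{n-1}2^p\,g_1g_2\cdots g_{2n+2p-2}\,e_p\ne0 . \qedhere
\]
\end{proof}

\section{Independence, Finite Bases, and Varieties of Lie Algebras}

Let $Z$ be the part of $J[T]$ of weight $p$. It is the direct sum of the subspaces
\[
I_m=\La_{(m)}e_p\oplus\ov{\La_{(m+1)}e_p},\qquad m=0,2,4,\dots .
\]

\begin{lem}\label{ideals}
Each $I_m$ is an ideal of $U$.
\end{lem}

\begin{proof}
Let $x\in U$ have the component $\ov{\gamma h+\mu e+\kappa\pa}$ of weight zero, so that $\gamma\in G_{(1)}$ and $\kappa\in F$. The components of $x$ of positive weight annihilate $Z$. Furthermore, $[e,e_p]=0$ and $[h,e_p]=p\,e_p=0$. Hence (\ref{prod}) gives
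\[
(\lambda e_p+\ov{\nu e_p})\,x=\kappa\pa(\nu)e_p+\ov{\gamma\lambda e_p}.
\]
If $\lambda\in\La_{(m)}$ and $\nu\in\La_{(m+1)}$, the right-hand side lies in $I_m$.
\end{proof}

For a set $M$ of nonnegative even integers, put $U_M=U/\bigoplus_{m\in M}I_m$. Items 2 and 3 of Theorem \ref{values} give the following.

\begin{cor}\label{indep}
The algebra $U_M$ satisfies $f_n=0$ if and only if $2n+2p-2\in M$.
\end{cor}

We now compare $U$ with $J[T']$.

\begin{lem}\label{low}
Let $\varphi(x_1,\dots,x_r)=0$ be an identity of $J[T']$ of degree at most $k$. Then all values of $\varphi$ on $U$ lie in $\bigoplus_{m\le k+1}I_m$.
\end{lem}

\begin{proof}
Denote by $\varphi_i(x_1,\dots,x_r;b)$ the part of $\varphi(x_1,\dots,x_i+b,\dots,x_r)$ that has degree one in $b$.

The homomorphism $\pi:T\to T'$, $t\mapsto t$, induces a homomorphism $\pi:J[T]\to J[T']$ with kernel $Z$. The linear map $\sigma:T_+\to T'$, $t^j\mapsto st^{j-1}$ $(1\le j\le p)$, is injective and preserves degrees. It satisfies $\sigma(aa')=\sigma(a)\pi(a')$ for $a\in T_+$ and $a'\in T$, and $\sigma(T_+)^2=0$. It therefore induces an injective map $\sigma:J[T]_+\to J[T']_+$ such that
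\[
\sigma(b)\pi(x)=\sigma(bx),\qquad\sigma(b)\sigma(b')=0\qquad(b,b'\in J[T]_+,\ x\in J[T]).
\]
Consequently, for $u=(u_1,\dots,u_r)\in J[T]^r$ and $b\in J[T]_+$,
\[
0=\varphi(\pi u_1,\dots,\pi u_i+\sigma b,\dots,\pi u_r)=\pi\varphi(u)+\sigma\varphi_i(u;b).
\]
Taking first $b=0$ and then an arbitrary $b$, we obtain
\begin{equation}\label{der}
\varphi(u)\in Z,\qquad\varphi_i(u;b)=0 .
\end{equation}

The elements of $J[T]$ whose coefficients are all divisible by a fixed generator $g_l$ form an ideal with zero square. If $b\in J[T]_+$ lies in this ideal, then by (\ref{der})
\[
\varphi(u_1,\dots,u_i+b,\dots,u_r)=\varphi(u)+\varphi_i(u;b)=\varphi(u).
\]
Now let $u_1,\dots,u_r\in U$. By the last formula we may delete from them, one at a time, all the terms of positive weight that involve some $g_l$, without changing $\varphi(u)$. The remaining terms have degree at most one in $g_1,g_2,\dots$, by the definition of $U$. This degree is additive under the product (\ref{prod}). So $\varphi(u)$ is an element of $Z$ whose coefficients have degree at most $k$ in the $g_l$, and hence degree at most $k+1$ in $\La$.
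\end{proof}

\begin{cor}\label{nobasis}
The identities of $J[T']$ have no finite basis.
\end{cor}

\begin{proof}
Suppose that they follow from identities of $J[T']$ of degree at most $k$. Let $M$ consist of the even numbers $m$ with $0\le m\le k+1$. By Lemma \ref{low}, the algebra $U_M$ satisfies all the identities of $J[T']$. By item 1 of Theorem \ref{values}, it then satisfies $f_n=0$ for all $n$. This contradicts Corollary \ref{indep}.
\end{proof}

The substitution of squares applies to arbitrary Lie identities. For a Lie algebra $L$, let $\widehat L=J(Fh\oplus L)$, where $h$ is central, $\ab=Fh$, $\n=L$ and $\chi(h)=1$. For a variety $\W$ of Lie algebras, let $\widehat\W$ be the variety generated by all $\widehat L$ with $L\in\W$.

\begin{prop}\label{lie}
Let $F$ be an infinite field of any characteristic different from $2$, and let $\W,\W'$ be nontrivial varieties of Lie algebras. Then $\W\subseteq\W'$ if and only if $\widehat\W\subseteq\widehat{\W'}$.
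\end{prop}

\begin{proof}
Let $\ell(z_1,\dots,z_r)$ be a multihomogeneous Lie polynomial of degree $k\ge2$. In each of its monomials, number the $k-1$ brackets, replace the $j$-th bracket $[a,b]$ by $(av_j)(bw_j)$, and replace each $z_i$ by $z_i^2$. Denote the resulting polynomial by $\hat\ell$. By item 2 of Lemma \ref{basic}, in $\widehat L$ we have
\[
\hat\ell=\prod_{j=1}^{k-1}\chi(v_j)\chi(w_j)\cdot\ell\bigl((z_1^2)^\flat,\dots,(z_r^2)^\flat\bigr).
\]
The elements $(z_i^2)^\flat$ lie in $\La_0\otimes L$, which satisfies all the identities of $L$ because $F$ is infinite. So $\ell=0$ in $L$ implies $\hat\ell=0$ in $\widehat L$.

Conversely, given $l_i\in L$, take $z_i=\ov{\pa+\frac12\eta l_i}$, $v_j=\ov{g_{2j-1}h}$ and $w_j=\ov{g_{2j}h}$. Then $z_i^2=l_i$ and $\hat\ell=g_1\cdots g_{2k-2}\,\ell(l_1,\dots,l_r)$. So $\hat\ell=0$ in $\widehat L$ implies $\ell=0$ in $L$.

If $\W\not\subseteq\W'$, then some such $\ell$ vanishes on $\W'$ but not on $\W$, and hence $\hat\ell$ vanishes on $\widehat{\W'}$ but not on $\widehat\W$. The other implication is clear.
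\end{proof}

\section{$J(\g)$ is Jordan}

It remains to prove that our algebras are Jordan and to locate them in the construction of \cite{FS}.

\begin{thm}\label{jordan}
Over any field of characteristic different from $2$, the algebra $J(\g)$ is a Jordan algebra and belongs to $\V$.
\end{thm}

\begin{proof}
Let $z=a+\bar y$ and $x=b+\bar v$, and put $\gamma=\chi(y)$, $\delta=\chi(v)$. By (\ref{prod}),
\[
z^2=[y,y]+\ov{2\gamma a},\qquad z^2x=2\gamma[a,v]+\ov{\delta[y,y]},\qquad xz=[v,y]+\ov{\gamma b+\delta a}.
\]
Since $\gamma^2=0$, $[a,a]=0$ and $[[y,y],y]=0$, we obtain
\begin{align*}
(z^2x)z&=\delta[[y,y],y]+\ov{2\gamma^2[a,v]}=0,\\
z^2(xz)&=2\gamma^2[a,b]+2\gamma\delta[a,a]=0 .
\end{align*}
This proves the Jordan identity and the first identity in (\ref{V}). The second one is item 3 of Lemma \ref{basic}.
\end{proof}

Let $\La'=F+F\eta$, and consider the five-dimensional Lie superalgebra
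\[
\mathfrak l=F\pa\oplus\bigl(\La'\otimes(Fq+Fe)\bigr),
\]
with the bracket defined as in Section 2. Make $P=F1\oplus\mathfrak l$ into a Poisson superalgebra by setting $xy=0$ and $\{x,y\}=-[x,y]$ for $x,y\in\mathfrak l$, and $\{1,P\}=0$. The operator $E$ with $E(1)=-1$ and $E(x)=x$ for $x\in\mathfrak l$ satisfies both conditions of the theorem quoted in the Introduction. In $P\otimes A$ put
\[
h=1\otimes1,\qquad N'=\La'\otimes\n_A,\qquad H'=Fh+F\pa+Fe+N' .
\]

\begin{prop}\label{envelope}
The space $S[A]=N'\oplus\ov{H'}$ is a subsuperalgebra of the Kantor double of $P\otimes A$ with the bracket {\rm(\ref{FS})}, and $G(S[A])\cong J[A]$.
\end{prop}

\begin{proof}
For $x,y\in\mathfrak l$ and $a,b\in A$, formula (\ref{FS}) gives
\[
\langle h,y\otimes b\rangle=-y\otimes D(b),\qquad\langle x\otimes a,y\otimes b\rangle=-[x,y]\otimes ab .
\]
Thus $H=G\otimes H'$, and on $H'$ the bracket $\langle\,,\rangle$ is the negative of the bracket of $H$. For $a,b\in N'$ and homogeneous $y,v\in H'$, the products in the double are
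\[
a\bullet b=0,\qquad a\bullet\bar y=\chi(y)\bar a,\qquad\bar y\bullet\bar v=-(-1)^{|v|}[y,v].
\]
So $S[A]$ is a subsuperalgebra.

Let $g\mapsto g^*$ be the antiautomorphism of $G$ that fixes the generators. Define a linear bijection $\Phi:G(S[A])\to J[A]$ by $\Phi(g\otimes a)=g^*a$ and $\Phi(g\otimes\bar y)=\ov{g^*y}$. In the second formula $|y|=|g|+1$. For homogeneous $g,k\in G$ we then have
\begin{align*}
\Phi\bigl((g\otimes a)(k\otimes\bar y)\bigr)&=\chi(y)\ov{k^*g^*a}=(g^*a)\,\ov{k^*y},\\
\Phi\bigl((g\otimes\bar y)(k\otimes\bar v)\bigr)&=(-1)^{|k|}k^*g^*[y,v]=[g^*y,k^*v]=\ov{g^*y}\;\ov{k^*v}.
\end{align*}
Both algebras are commutative, and in both the product of two unbarred elements is zero. Hence $\Phi$ is an isomorphism.
\end{proof}

The formulas in this proof show that $R_{\bar h}^2$ acts on the part of $S[A]$ of weight $j$ as the scalar $j$, as stated in the Introduction. Also, $\dim\n_{T'}=2p+1$, so that $\dim S[T']=4(2p+1)+3=8p+7$.

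\smallskip

We can now collect the results.

\begin{thm}
Let $\V$ be the variety of Jordan algebras over $F$ defined by the identities {\rm(\ref{V})}. Its algebras are solvable of index at most $3$.
\begin{enumerate}
\item If $F$ has characteristic $p>2$, then the identities $f_n=0$, $n\ge1$, are independent in $\V$. The subvariety of $\V$ that they define is not finitely based, and $\V$ has at least continuum many subvarieties.
\item If $F$ has characteristic $p>2$, then the Grassmann envelope of the Jordan superalgebra $S[T']$, which has dimension $8p+7$, belongs to $\V$ and has no finite basis of identities.
\item If $F$ has characteristic zero and all subvarieties of $\V$ are finitely based, then all varieties of Lie algebras over $F$ are finitely based.
\end{enumerate}
\end{thm}

\begin{proof}
The algebras $U_M$ belong to $\V$ by Theorem \ref{jordan}. By Corollary \ref{indep}, for any set of positive integers one of these algebras satisfies $f_n=0$ exactly for the $n$ in that set. This gives the independence and the number of subvarieties. A finite basis of the subvariety defined by all the $f_n$ would follow from the identities of $\V$ and finitely many $f_n$, which independence excludes. This proves item 1.

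Item 2 follows from Corollary \ref{nobasis}, Theorem \ref{jordan} and Proposition \ref{envelope}.

If some variety of Lie algebras is not finitely based, then there is an infinite strictly descending chain of varieties of Lie algebras. By Proposition \ref{lie} and Theorem \ref{jordan}, it yields such a chain of subvarieties of $\V$, and the intersection of this chain is not finitely based. This proves item 3.
\end{proof}

\end{document}
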